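\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\stl}{\vspace{3mm}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cW}{{\cal W}}
\newcommand{\CC}{{\bf C}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fj}{\mathfrak j}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gr}{\mathrm{gr}}

\newtheorem{defi}{\sc Definition}[section]
\newtheorem{theo}[defi]{\sc Theorem}
\newtheorem{prop}[defi]{\sc Proposition}
\newtheorem{nota}[defi]{\sc Notation}
\newtheorem{lemm}[defi]{\sc Lemma}
\newtheorem{exem}[defi]{\sc Example}

\newenvironment{demo}[1][Proof]{\noindent{\it #1.} \rm}{\nopagebreak $\square$\par\stl}

\begin{document}

\begin{center}{\bf Intersection homology $\cD$-Module and Bernstein polynomials

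associated with an arbitrary subspace}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract}.
Let $Y$ be a closed subspace of pure codimension $p\geq 2$ in a complex manifold $X$. For complete intersections, T.~Torrelli characterized the equality $\cL(Y,X)=H^p_{[Y]}(\cO_X)$ by a Bernstein functional equation. We remove the complete intersection hypothesis, and we characterize in the same way the vanishing of each higher local cohomology module. We then show that the equality is decided by one root of the Budur--Musta\c{t}\u{a}--Saito polynomial of an explicit ideal. For a complete intersection, this is the ideal of the singular subspace of a thickening of $Y$. Finally, a reduced subspace whose own polynomial has a single integral root, of multiplicity one, is both a rational homology manifold and a complete intersection.

\section{Introduction}

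We work near a point $x$ of a complex manifold $X$ of dimension $n\geq 2$, and we write $\cO=\CC\{x_1,\ldots,x_n\}$ and $\cD$ for the stalks of $\cO_X$ and $\cD_X$. Let $Y\ni x$ be a closed subspace of pure codimension $p$, and $I\subset\cO$ an ideal whose zero set is the germ of $Y$. The local cohomology module $H^p_{[Y]}(\cO_X)$ contains the intersection homology module $\cL(Y,X)$ of \cite{BrK}, which is a direct sum of simple modules, one for each component of $Y$. We denote by $H^j_Y$ and $\cL_Y$ the stalks of $H^j_{[Y]}(\cO_X)$ and $\cL(Y,X)$.

Our problem is to read the equality $\cL_Y=H^p_Y$ on a Bernstein polynomial. By the Riemann--Hilbert correspondence, $Y$ is a rational homology manifold near $x$ exactly when this equality holds and $H^j_Y=0$ for $j>p$.

\stl

For a sequence $g=(g_1,\ldots,g_q)$ of nonzero germs vanishing at $x$, put
$$\cR_g=H^q_{(g)}(\cO)=\cO[1/g_1\cdots g_q]\Big/\sum_{i}\cO[1/g_1\cdots\check g_i\cdots g_q].$$
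Let $\delta_g\in\cR_g$ be the class of $1/g_1\cdots g_q$, and $\cJ_g$ the ideal of $q\times q$ minors of the Jacobian matrix of $g$. If $g$ is a regular sequence with zero set $Z$, a theorem of Barlet and Kashiwara (\cite{BK}; see \cite[\S1]{To}) gives
\begin{equation}\label{BKeq}
\cL_Z=\cD\cJ_g\delta_g\subset\cR_g=H^q_Z .
\end{equation}
Torrelli solved the problem for complete intersections.

\begin{theo}[{\cite[Theorems 1.2 and 1.10]{To}}]\label{Tor}
If $Y$ is a hypersurface $f=0$, then $\cL_Y=H^1_Y$ if and only if the reduced Bernstein polynomial $\tilde b_f(s)=b_f(s)/(s+1)$ has no integral root.

Let $Y$ be defined by a regular sequence $g=(g',f)$ of length $p\geq2$ such that $\cD\delta_{g'}=\cR_{g'}$. Then $\cL_Y=H^p_Y$ if and only if the minimal polynomial $b(s)$ with $b(s)\delta_{g'}f^s\in\cD[s](\cJ_g,f)\delta_{g'}f^s$ has no strictly negative integral root.
\end{theo}

There is also a Bernstein polynomial for any ideal, due to Budur, Musta\c{t}\u{a} and Saito \cite{BMS}. Write $g^s=g_1^{s_1}\cdots g_q^{s_q}$ and $\sigma=s_1+\cdots+s_q$. Let $t_i$ act on $\cO[1/g_1\cdots g_q,s_1,\ldots,s_q]g^s$ by $s_i\mapsto s_i+1$, and let $V^0$ be the ring generated by $\cD$, the $t_i$ and the $s_it_i^{-1}t_j$. Then $b_g(s)$ is the monic polynomial of least degree such that
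$$b_g(\sigma)g^s\in V^0\cdot(g_1,\ldots,g_q)g^s .$$
It depends only on the ideal $\fc=(g)$, and we also denote it by $b_\fc(s)$.

Torrelli found a rational homology manifold for which $b_I(s)/(s+p)$ has an integral root, and he doubted that these roots bear on the problem \cite[\S5]{To}. Dirks, Olano and Raychaudhury \cite{DOR}, building on \cite{Di}, proved one implication: a complete intersection \emph{with rational singularities} is a rational homology manifold if $b_I(s)/(s+p)$ has no integral root. For a divisor $f=0$ in a singular variety $Z$, Dirks and Perlman \cite{DP} characterized the purity of $H^1_f(\cL_Z)$ by a microlocal polynomial. When $Z$ is a rational homology manifold, this gives a criterion for the divisor to be one. In general, no criterion can involve $b_I$ alone.

\begin{exem}{\em \label{pair}
In $\CC^7$, let $Y_1$ be defined by $x_1^2+x_2^2+x_3^2$ and $x_4^2+x_5^2+x_6^2$. This is Torrelli's example: it is a rational homology manifold, and its polynomial is $(s+2)(s+5/2)(s+3)$. Let $Y_2$ be defined by $x_7$ and the generic symmetric $3\times3$ determinant $\Delta(x_1,\ldots,x_6)$. Since $b_\Delta(s)=(s+1)(s+3/2)(s+2)$, the polynomial $b_\Delta(s+1)$ of $Y_2$ equals that of $Y_1$. By Theorem \ref{Tor}, $Y_2$ is not a rational homology manifold.}
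\end{exem}

We therefore pass to powers of general equations of $Y$.

\begin{defi}
A sequence $h=(h_1,\ldots,h_q)$ of nonzero elements of $I$, with $q\geq2$, is \emph{adapted} to $Y$ if:
\begin{enumerate}
\item[(a)] the components of $h^{-1}(0)$ not contained in $Y$ have codimension $q$;
\item[(b)] for each $i$, the product $\prod_{j\neq i}h_j$ is integral over the ideal generated by $h_i$ and its partial derivatives.
\end{enumerate}
\end{defi}

For every $q\geq2$, a sequence of $q$ general linear combinations of generators of $I$ is adapted (Lemma \ref{general}).

\begin{nota}\label{not}
Let $h$ be adapted of length $q\geq p\geq2$, and let $g=(h_1^m,\ldots,h_q^m)$. Let $\fa=(g):I^\infty$ be the residual ideal. Put $\fj=\fa\cJ_g$ if $q=p$, and $\fj=0$ if $q>p$. We denote by $b_{Y,g}(s)$ the monic polynomial of least degree such that
$$b_{Y,g}(\sigma)\,\fa\, g^s\subset V^0\cdot(\fj,g_1,\ldots,g_q)g^s .$$
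When $q=p$, we write $g=(g',f)$ and define $b'_{Y,g}(s)$ in the same way by the equation in one variable
$$b'_{Y,g}(s)\,\fa\,\delta_{g'}f^s\subset\cD[s](\fj,f)\delta_{g'}f^s .$$
\end{nota}

The first polynomial divides $b_g(s)$. The second divides the Bernstein polynomial $b_f(\delta_{g'},s)$ of $f$ associated with the section $\delta_{g'}$. If $g$ defines $Y$, then $\fa=\cO$ and $b'_{Y,g}$ is the polynomial of Theorem \ref{Tor}. Here is our main result.

\begin{theo}\label{main}
Let $Y$ be any germ of pure codimension $p\geq2$. Let $h$ be an adapted sequence of length $q\geq p$, and $g=(h_1^m,\ldots,h_q^m)$ with $m\geq5n$. Then all the roots of $b_{Y,g}(s)$ are $\geq-q$. If $q=p$, the following conditions are equivalent:
\begin{enumerate}
\item $\cL_Y=H^p_Y$;
\item $-p$ is not a root of $b_{Y,g}(s)$;
\item $b'_{Y,g}(s)$ has no strictly negative integral root.
\end{enumerate}
If $q>p$, then $H^q_Y=0$ if and only if $-q$ is not a root of $b_{Y,g}(s)$.
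\end{theo}

Taking $q=p,\ldots,n$, we obtain a characterization of rational homology manifolds among all such germs.

The next two theorems replace these modified equations by the ordinary polynomial of an ideal. By (\ref{Must}) below, this is the classical reduced Bernstein polynomial of a single function.

\begin{theo}\label{sing}
Let $Y$ be the zero set of an adapted sequence $h$ of length $p=\mathrm{codim}\,Y\geq2$. Let $g=(h_1^m,\ldots,h_p^m)$ with $m\geq 5n$, and let $\fc=(g)+\cJ_g$ be the ideal of the singular subspace of $g=0$. Then all the roots of $b_\fc(s)$ are $\geq-p$, and $Y$ is a rational homology manifold if and only if $b_\fc(-p)\neq0$.
\end{theo}

For arbitrary $Y$ we need auxiliary variables. Take $I$ radical, and let $h_1,\ldots,h_p\in I$ be a regular sequence which generates $I$ at the generic points of $Y$. Put $N=p(n+1)+2$, and choose pairwise coprime odd integers $d_1,\ldots,d_N\geq3$. In $\cO\{y_1,\ldots,y_p,w_1,\ldots,w_N\}$, set
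$$F=\sum_iy_ih_i,\qquad W=\prod_iw_i^{(d_i-1)/2},$$
$$\fa_0=(h_1^{n+1},\ldots,h_p^{n+1}):I^\infty,\qquad \fb=(\fa_0\cJ_h)^{2N}+(y_1,\ldots,y_p)^N.$$

\begin{theo}\label{aux}
Let $Y$ be any germ of pure codimension $p\geq2$, and let
$$\fc=F\,(w_1^{d_1},\ldots,w_N^{d_N})+F^2W\,\fb+F^2W^2(y_1\cdots y_p)^n\fa_0 .$$
Then $\cL_Y=H^p_Y$ if and only if $b_\fc(1-N)\neq0$.
\end{theo}

Finally, we return to $b_I$ itself. The implication of \cite{DOR} needs neither rational singularities nor the complete intersection hypothesis. For reduced spaces, the latter becomes part of the conclusion.

\begin{theo}\label{one}
Let $I\subset\cO$ be any nonzero proper ideal, with zero set $Y$. Assume that $b_I(s)$ has at most one integral root, counted with multiplicity. Then $Y$ is a rational homology manifold, of codimension $p$ say, and $I$ is integral over an ideal generated by $p$ of its elements. If $I$ is radical, it is generated by a regular sequence.
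\end{theo}

Part \ref{ideal} relates $b_g$ to $\cR_g$. Part \ref{powers} contains the key point: for high powers of an adapted sequence, the part of the Bernstein module belonging to the root $-q$ is exactly $\cR_g$. The theorems are proved in part \ref{proofs}, and part \ref{remarks} discusses their limits.

\section{Bernstein polynomials associated with an ideal}\label{ideal}

Let $g=(g_1,\ldots,g_q)$ be as above. A theorem of Musta\c{t}\u{a} \cite{Mu} states that
\begin{equation}\label{Must}
b_g(s)=\tilde b_{y_1g_1+\cdots+y_qg_q}(s),
\end{equation}
where the $y_i$ are new variables. Its proof compares coefficients of monomials in $y$, and applies to analytic germs as well. The roots of the Bernstein polynomial of a germ $f$ in $k\geq2$ variables are rational numbers in $]-k,0[$ (see \cite{S4}). Hence $f^{1-k}$ generates the localization along $f$ as a $\cD$-module, and
\begin{equation}\label{bound}
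\mbox{the roots of $b_g(s)$ are rational and greater than $-n-q$.}
\end{equation}

Put $\partial_i=-s_it_i^{-1}$, so that $s_i=-\partial_it_i$. The ring $\cW=\cD\langle t_i,\partial_i\rangle=\bigoplus_j\cW_j$ is graded by $\deg t_i=1$, $\deg\partial_i=-1$. We set $V^k=\bigoplus_{j\geq k}\cW_j$ and
$$B=\cW g^s=\bigoplus_{a\in{\bf N}^q}\cO\,\partial^ag^s,\qquad G^k=V^kg^s,\qquad A=\bigoplus_kA^k=\bigoplus_k G^k/G^{k+1}.$$
Thus $G^1=V^0(g)g^s$. Write $[s]_k=s(s-1)\cdots(s-k+1)$ and $|c|=\sum c_i$, and let ${\bf e}_i$ be the unit vectors. Over $\cD[s]=\cD[s_1,\ldots,s_q]$, the module $G^k$ is generated by the elements
\begin{equation}\label{gens}
\prod_{c_i<0}[s_i]_{-c_i}\;g^{s+c}\ \in\ \cW_{|c|}\,g^s,\qquad c\in{\bf Z}^q,\ |c|\geq k .
\end{equation}

Let $\theta$ act on $A^k$ as $\sigma+k$. Since $P\sigma=(\sigma+j)P$ for $P\in\cW_j$, this is a $\cW$-linear endomorphism of $A$, and its minimal polynomial is $b_g$. We write $A=\bigoplus_\lambda A_\lambda$ for the decomposition into generalized eigenspaces. The component $\varepsilon_\lambda\in A^0_\lambda$ of the class of $g^s$ generates $A_\lambda$.

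Setting every $s_i$ equal to $-1$ defines a $\cD$-linear map $\ev:B\to\cR_g$. It sends $v_a=\partial^ag^s/a!$ to the class $[g^{-1-a}]$ of $\prod g_i^{-1-a_i}$. The $\cO$-module $B/\sum t_iB$ has generators $v_a$ and relations
\begin{equation}\label{pres}
g_iv_a=v_{a-{\bf e}_i}\ \mbox{ if }a_i>0,\qquad g_iv_a=0\ \mbox{ if }a_i=0 .
\end{equation}
This is also a presentation of $\cR_g=\varinjlim\cO/(g_1^k,\ldots,g_q^k)$. So $\ev$ induces an isomorphism $B/\sum t_iB\cong\cR_g$. Note that $\ev(G^1)=0$ and $\ev\circ\sigma=-q\,\ev$.

We shall use the following condition:
\begin{description}
\item[\ \ T($g$)\,:] $b_g$ has no integral root smaller than $-q$, and $\partial_i\varepsilon_{-q}=0$ for all $i$.
\end{description}

\begin{lemm}\label{top}
Under {\bf T($g$)}, the module $A_{-q}$ vanishes in negative degrees, and $\ev$ induces an isomorphism $A^0_{-q}=\cD\varepsilon_{-q}\cong\cR_g$ sending $\varepsilon_{-q}$ to $\delta_g$.
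\end{lemm}

\begin{demo}
We have $A_{-q}=\cD[t]\varepsilon_{-q}$, which gives the first assertion. For the second, we use the truncation argument of the restriction algorithm \cite{OT}. Let $C_k$ be the subcomplex $G^{k-q}\to\cdots\to(G^{k-1})^q\to G^k$ of the Koszul complex of $t_1,\ldots,t_q$ on $B$, placed in degrees $0,\ldots,q$.

On $C_k/C_{k+1}$, contraction with $(\partial_1,\ldots,\partial_q)$ is a homotopy between $0$ and the map which equals $-\sigma-j$ in degree $j$. This map is $k-q-\theta$, and it is invertible for $k<0$. So $C_0$ is quasi-isomorphic to the whole Koszul complex, and $\cR_g=G^0/\sum t_iG^{-1}=A^0/\sum t_iA^{-1}$. Since $\sigma=-q$ on this quotient, only $A_{-q}$ contributes to it. Finally, $A^{-1}_{-q}=0$.
\end{demo}

\begin{lemm}\label{crit}
Let $v\in A^0_\lambda$ be nonzero. Assume that $c_i(s_i)\partial_iv=0$ for all $i$, where the $c_i$ are nonzero polynomials whose roots are real and strictly positive. Then $\lambda+q=\sum\gamma_i$, where each $\gamma_i$ is $0$ or a root of $c_i$. If $\lambda=-q$, then $\partial_iv=0$ for all $i$.
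\end{lemm}

\begin{demo}
Applying $t_i$ gives $(s_i+1)c_i(s_i+1)v=0$. Hence $\CC[s]v$ has finite dimension, and its joint eigenvalues have the form $(\gamma_i-1)_i$, with sum $\lambda$. If $\lambda=-q$, all the $\gamma_i$ vanish. Then a power of $s_i+1$ kills $v$, so a power of $s_i$ kills $\partial_iv$. As $c_i(0)\neq0$, we get $\partial_iv=0$.
\end{demo}

We now enlarge $(g)$ by elements of higher order. As in a $\mu$-constant deformation, roots move to the right by integers. Under {\bf T($g$)}, we can follow the root $-q$ exactly.

\begin{prop}\label{add}
Assume {\bf T($g$)}. Let $\fe$ be an ideal such that $\fe^3\subset(g)^4$, and put
$$\fc=(g)+\fe,\qquad K^k=\sum_{j\geq0}V^{k-j}\fe^jg^s\subset B .$$
Every root of $b_\fc$ is the sum of a root of $b_g$ and a nonnegative integer. Moreover, let $k\geq0$ be an integer such that $b_g$ has no integral root in $]-q,k-q]$. Then $k-q$ is a root of $b_\fc$ if and only if $\ev(K^k)\neq\ev(K^{k+1})$.
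\end{prop}

\begin{demo}
Let $\theta_K$ act on $\gr_K^iB$ as $\sigma+i$. We first show that its minimal polynomial is $b_\fc$. Choose nonzero generators $e_j$ of $\fe$. Let $B',G',A',\theta'$ be the objects attached to the sequence $(g,e)$, and let $u_j,\partial_{u_j}$ be the additional operators. Setting the exponents of the $e_j$ equal to zero gives a surjection $B'\to B$. Its kernel is $\sum\partial_{u_j}B'$, and it maps $G'^{\,i}$ onto $K^i$.

As $e_j^3\in(g)^4$, the operator $u_j^3$ kills the generator of $A'$. By Kashiwara's lemma, $A'=A''\otimes\CC[\partial_u]$, where $A''$ is the common kernel of the $u_j$. Thus $\theta'$ has the same minimal polynomial $b_\fc$ on $A'$ and on $A'/\sum\partial_{u_j}A'$. Also, the $\partial_{u_j}$ form a regular sequence on $A'$.

Suppose that $\sum\partial_{u_j}v_j\in G'^{\,i}$, with $v_j\in G'^{\,l}$ and $l\leq i$. The classes of the $v_j$ in $A'^{\,l}$ then form a Koszul relation. Subtracting a lift of this relation, we may assume that $v_j\in G'^{\,l+1}$. By induction, $G'^{\,i}\cap\sum\partial_{u_j}B'=\sum\partial_{u_j}G'^{\,i+1}$. Therefore $A'/\sum\partial_{u_j}A'=\gr_KB$. The operator $\theta'$ induces $\theta_K$, since $\partial_{u_j}u_j$ has its image in $\partial_{u_j}A'$.

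Next, $G^i\subset K^i\subset G^{i-2}$. So $\gr^i_KB$ has a finite filtration whose quotients are the $\gr_K^iA^j$, $i-2\leq j\leq i$. On such a quotient, $\theta_K=\theta+i-j$. This proves the first assertion. Under the hypothesis on $k$, it also shows that $k-q$ is a root of $b_\fc$ if and only if
$$P=\bigoplus_j\gr_K^{j+k}A^j_{-q}$$
is nonzero. Now $P$ is a graded $\cW$-subquotient of $A_{-q}$. It vanishes in negative degrees, and $\sum t_i\partial_i$ acts in degree $j$ as multiplication by $j$. Hence $P$ is generated by $P^0$. By Lemma \ref{top},
$$P^0=\ev(K^k\cap G^0)/\ev(K^{k+1}\cap G^0).$$
By {\bf T($g$)}, $-q$ is not an eigenvalue of $\sigma$ on $G^{-2}/G^0$. Choose a polynomial $\beta$ with $\beta(-q)=1$ and $\beta(\sigma)G^{-2}\subset G^0$. As $\ev\circ\beta(\sigma)=\ev$, we get $\ev(K^i\cap G^0)=\ev(K^i)$ for all $i\geq0$.
\end{demo}

\section{The powers of an adapted sequence}\label{powers}

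In this part, $H=h_1\cdots h_q$ and $g=(h_1^m,\ldots,h_q^m)$. We put $r_i=ms_i$, so that $g^s=h^r$. The first lemma is a form of Teissier's idealistic Bertini theorem \cite{Te}.

\begin{lemm}\label{general}
A sequence of $q\geq2$ general linear combinations of generators of $I$ is adapted.
\end{lemm}

\begin{demo}
Condition (a) follows from Bertini's theorem. Let $\pi$ be a log resolution of $I$, and $f$ a general combination. Near each point above $x$, we can write $\pi^*f=eu$, where $e$ is a monomial generating the pull-back of $I$, and $u$ is a unit or a coordinate not occurring in $e$. So $e$ is a multiple of $\pi^*f$ or equals $\partial(\pi^*f)/\partial u$. In both cases, $e$ belongs to the pull-back of the ideal generated by $f$ and its derivatives. Hence $I$ is integral over this ideal, which gives (b).
\end{demo}

\begin{lemm}\label{trade}
Let $h$ be adapted, $m\geq5n$, and $c(s)=\prod_{l=1}^{n-1}(ms-l)$. Then
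$$c(s_i)\,\partial_i\,H^{m-n}g^s\in\cD[s]g^s,\qquad 1\leq i\leq q .$$
\end{lemm}

\begin{demo}
Let $U=H/h_i$, and let $J$ be the ideal generated by $h_i$ and its derivatives. We claim that
$$M_k=[r_i]_k\,\cO[r]\,J^{2k}U^k\,h^{r-k{\bf e}_i}$$
is contained in $\cD[r]h^r$ for all $k\geq0$. This is clear for $k=0$. For $a\in J^{2k+1}$, the Leibniz rule gives
$$\frac{\partial}{\partial x_l}\Big([r_i]_k\,aU^{k+1}h^{r-k{\bf e}_i}\Big)\equiv[r_i]_{k+1}\,a\frac{\partial h_i}{\partial x_l}U^{k+1}h^{r-(k+1){\bf e}_i}\pmod{M_k}.$$
The right-hand side with $h_i$ in place of $\partial h_i/\partial x_l$ already lies in $M_k$. So $M_{k+1}\subset\cD[r]M_k$, which proves the claim.

By (b) and the Brian\c{c}on--Skoda theorem \cite{BS}, $U^{l+n-1}\in J^l$ for all $l\geq 1$. Since $m-2n\geq3n-1$, we get $U^{m-n}\in J^{2n}U^n$. Therefore
$$-m\,c(s_i)\partial_iH^{m-n}g^s=[r_i]_n\,U^{m-n}h^{r-n{\bf e}_i}$$
belongs to $M_n$.
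\end{demo}

\begin{prop}\label{thick}
If $h$ is adapted and $m\geq5n$, then all the roots of $b_g$ are $\geq-q$, and {\bf T($g$)} holds.
\end{prop}

\begin{demo}
Let $G_h$ be the filtration attached to $h$ and to the variables $r$. Put
$$M=q(m-1)-n+1,\qquad \beta(s)=\prod_{k=0}^{M-1}b_h(ms+k).$$
Since $b_h(m\sigma+k)G_h^k\subset G_h^{k+1}$, we have $\beta(\sigma)g^s\in G_h^M$. By (\ref{bound}), the roots of $\beta$ are greater than $(-n-q-M+1)/m=-q$.

Consider a generator $\prod_{c_i<0}[r_i]_{-c_i}h^{r+c}$ of $G_h^M$, as in (\ref{gens}). Write $c=mc'+\rho$ with $0\leq\rho_i<m$. If $c_i<0$, then $[s_i]_{-c'_i}$ divides $[ms_i]_{-c_i}$, because $m(-c'_i-1)\leq-c_i-1$. So this generator lies in $\cW_{|c'|}\,h^\rho g^s$. We have $m|c'|\geq M-q(m-1)>-m$, hence $|c'|\geq0$. If $|c'|=0$, then $|\rho|\geq M$, which forces $\rho_i\geq m-n$ for every $i$. Therefore
$$\beta(\sigma)g^s\in G^1+\cW_0H^{m-n}g^s .$$

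Let $\lambda\leq-q$ be a root of $b_g$, and put $v=H^{m-n}\varepsilon_\lambda$. As $\beta(\lambda)\neq0$, we obtain $\varepsilon_\lambda\in\cW_0v$. In particular, $v\neq0$. Lemma \ref{trade} gives $c(s_i)\partial_iv=0$ in $A^{-1}$. By Lemma \ref{crit}, $\lambda=-q$ and $\partial_iv=0$ for all $i$. Then $\cW_0v=\cD v$, so the $\partial_i$ kill $\varepsilon_{-q}$ too.
\end{demo}

It remains to locate $H^q_Y$ and $\cL_Y$ in $\cR_g=\cR_h$. The first assertion below is the isomorphism of Nagel and Schenzel \cite{NS}. The second rests on a generation property of the Hodge filtration; see \cite{MP}, \cite{CDO} for finer results in the algebraic setting.

\begin{prop}\label{gen}
Let $h_1,\ldots,h_q\in I$ be nonzero and satisfy (a), and let $m\geq n+1$. Then $H^q_Y$ is the $I$-torsion submodule of $\cR_g$, and it equals $\cD\fa\delta_g$, where $\fa=(g):I^\infty$. If $q=p$, then $\cL_Y=\cD\fa\cJ_g\delta_g$.
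\end{prop}

\begin{demo}
By (a), the module $H^j_{(h)}(\cO)$ is $I$-torsion for $j\neq q$. The spectral sequence $H^i_I(H^j_{(h)}(\cO))\Rightarrow H_I^{i+j}(\cO)$ then gives the first assertion. Also by (a), the map $\cO/(g)\to\cR_g$ defined by $\delta_g$ is injective outside $Y$. Hence $H^q_Y\cap\cO\delta_g=\fa\delta_g$.

By \cite{S2}, $\cO_X[1/H]$ underlies a mixed Hodge module of weights $\geq n$. Its Hodge filtration satisfies $F_{-1}=0$ and $F_k\subset\cO_XH^{-k-1}$ (\cite[Proposition 0.9]{S3}). The module $\cR_h$ is a quotient Hodge module. Its submodule $H^q_Y$ is the kernel of $\cR_h\to\bigoplus_j\cR_h[1/f_j]$, where the $f_j$ generate $I$, so it is a Hodge submodule. By strictness, $F_nH^q_Y\subset\fa\delta_g$.

It is therefore enough to prove that $F_nS$ generates $S$ whenever $S$ is a pure subquotient of $\cO_X[1/H]$ with strict support. Let $w\geq n$ be its weight and $e$ the dimension of its support. Generically, $S$ is the direct image of a variation of Hodge structure ${\cal V}$ of weight $w-e$, and the part of $F_kS$ of order zero in the normal derivations is $F^{n-e-k}{\cal V}$. As $F_{-1}S=0$, we have $F^{n-e+1}{\cal V}=0$. Hodge symmetry gives $F^{w-n}{\cal V}={\cal V}$, hence $F^0{\cal V}={\cal V}$. So $F_nS$ generates $S$ generically. It then generates $S$, since $S$ has no nonzero quotient with smaller support.

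Let $q=p$ and $Z=g^{-1}(0)$. By (\ref{BKeq}), $\cD\fa\cJ_g\delta_g$ is contained in $\cL_Z\cap H^p_Y=\cL_Y$. At the generic points of $Y$, the ideal $\fa$ is the unit ideal, so this inclusion is an equality there. Hence it is an equality.
\end{demo}

\section{The proofs}\label{proofs}

\begin{demo}[Proof of Theorem \ref{main}]
The polynomial $b_{Y,g}$ is the minimal polynomial of $\sigma$ on the subquotient
$$(V^0\fa g^s+G^1)/(V^0\fj g^s+G^1)$$
of $A^0$. By Proposition \ref{thick}, its roots are $\geq-q$. The generalized eigenspace for $-q$ is $\cD\fa\varepsilon_{-q}/\cD\fj\varepsilon_{-q}$, which Lemma \ref{top} identifies with $\cD\fa\delta_g/\cD\fj\delta_g$. By Proposition \ref{gen}, this is $H^p_Y/\cL_Y$ if $q=p$, and $H^q_Y$ if $q>p$.

It remains to treat condition 3. We use \cite[Proposition 4.2]{To}, which concerns a section $u$ of a holonomic module without $f$-torsion. If $uf^{-1}$ generates $(\cD u)[1/f]$, then $b_f(u,s)$ has no integral root smaller than $-1$, and $\cD[s]uf^s/(s+1)\cD[s]uf^s\cong(\cD u)[1/f]$.

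The class of $H^{-n}$ generates $\cR_{g'}[1/f]$. So this result applies both to $\delta_{g'}$ and to $u=H^{m-n}\delta_{g'}$. In particular, $b'_{Y,g}$ has no integral root smaller than $-1$.

Put $N_k=\cD[s]\delta_{g'}f^{s+k}$. We have $\delta_{g'}f^s\in\cD[s]uf^{s-j}$ for some $j$. Iterating the functional equation of $u$, we get a polynomial $e(s)$ with $e(-1)\neq0$ and $e(s)N_0\subset\cD[s]uf^s$. Now apply $t_p$ to the relation of Lemma \ref{trade} for $i=p$, and set $s_1=\cdots=s_{p-1}=-1$. This gives
$$(s+1)\,c(s+1)\,uf^s\in N_1 .$$
Hence $-1$ is at most a simple root of the minimal polynomial of $s$ on $N_0/N_1$. As $\delta_{g'}$ generates $\cR_{g'}$, the corresponding eigenspace is
$$N_0/(N_1+(s+1)N_0)\cong\cR_{g'}[1/f]/\cR_{g'}=\cR_g .$$
So $-1$ is a root of $b'_{Y,g}$ exactly when $\cD\fa\delta_g\neq\cD\fj\delta_g$, that is, when $H^p_Y\neq\cL_Y$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{sing}]
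The ideal $\fe=\cJ_g$ is contained in $(h_1h_2)^{m-1}\cO$. Hence $\fe^2\subset(g)^2$ and $\fe^3\subset(g)^4$. By Proposition \ref{thick}, we may apply Proposition \ref{add}, and all the roots of $b_\fc$ are $\geq-p$. Here $K^i=G^i+V^{i-1}\fe g^s$. So $\ev(K^0)=\cR_g$, and $\ev(K^1)=\cD\cJ_g\delta_g=\cL_Y$. Taking $k=0$, we see that $b_\fc(-p)\neq0$ if and only if $\cL_Y=H^p_Y$. The other local cohomology modules vanish, since $Y$ is defined by $p$ equations.
\end{demo}

\begin{demo}[Proof of Theorem \ref{aux}]
Let $\cO_1=\cO\{y\}$, with ring of operators $\cD_1$. We apply part \ref{ideal} over $\cO_1\{w\}$ to the sequence $g_i=Fw_i^{d_i}$, $1\leq i\leq N$, and to
$$\fe=F^2W\fb+F^2W^2\fa_1,\qquad\mbox{where }\ \fa_1=(y_1\cdots y_p)^n\fa_0 .$$

\emph{Step 1: the roots of $b_g$.} We have $g^s=F^\sigma\prod w_i^{d_is_i}$. Applying to it a Bernstein operator of $F$ and $(\partial/\partial w_i)^{d_i}$, we get
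$$b_F(\sigma-1)\,c_i(s_i)\,\partial_ig^s\in G^0,\qquad c_i(s)=\prod_{l=1}^{d_i-1}(d_is-l).$$
Let $\lambda\leq-n-p$ be an integral root of $b_g$. As $b_F(\lambda)\neq0$, we have $c_i(s_i)\partial_i\varepsilon_\lambda=0$. By Lemma \ref{crit}, $\lambda+N=\sum l_i/d_i$ with $0\leq l_i<d_i$. The $d_i$ are pairwise coprime, so $\lambda=-N$, and the same lemma gives {\bf T($g$)}. Moreover, $1-N$ is not a root of $b_g$.

\emph{Step 2: the root $1-N$ of $b_\fc$.} The monomial $W^3$ is divisible by $\prod w_i^{d_i}$, and $N\geq6$. Hence $\fe^3\subset(g)^6$, and
$$K^i=G^i+V^{i-1}\fe g^s+V^{i-2}\fe^2g^s .$$
The module $\cR_g$ is the direct image of $\cO_1[1/F]$ by the embedding of $w=0$. In it, $W^2\delta_g=[F^{-N}/w_1\cdots w_N]$, and $W^3$ kills $\delta_g$ and every $[g^{-1-{\bf e}_l}]$. Under Kashiwara's equivalence, $\ev(K^1)$ and $\ev(K^2)$ thus correspond to
$$M=\cD_1(\fb+\fa_1)F^{2-N}\qquad\mbox{and}\qquad M'=\cD_1\fb^2F^{4-N}.$$
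By Proposition \ref{add} with $k=1$, we have $b_\fc(1-N)\neq0$ if and only if $M=M'$.

\emph{Step 3: passage to $\cR_h$.} Put $z_i=y_ih_i$. Define an $\cO_1$-linear map $\rho:\cO_1[1/F]\to\cR_{(h,y)}$ by
$$\rho(F^{-j})=\frac1{(j-1)!}\sum_{c\in{\bf N}^p,\ |c|=j-p}c!\,[z^{-1-c}],\qquad j\geq p .$$
If $c_i=0$, the class $[z^{-1-c}]$ is killed by $z_i$, and by $\xi(z_i)$ for every vector field $\xi$. It follows that $F\rho(F^{-j-1})=\rho(F^{-j})$ and $\xi\rho(F^{-j})=-j\,\xi(F)\rho(F^{-j-1})$. So $\rho$ is well defined and $\cD_1$-linear.

We claim that $\ker\rho\subset M'$. As $N-4\geq n+p-1$, the element $F^{4-N}$ generates $\cO_1[1/F]$. Hence $Q=\cO_1[1/F]/M'$ is supported by $y=0$. Let $\overline Q=Q/\sum\partial_{y_i}Q$. By the Euler relation, $y^cF^{-j}$ vanishes in $\overline Q$ unless $j=p+|c|$. Differentiating $y^cF^{1-p-|c|}$ with respect to $y_i$ shows that the classes
$$v_c=\frac{(p+|c|-1)!}{c!}\,y^cF^{-p-|c|}\in\overline Q$$
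satisfy the relations (\ref{pres}) for $h$. They define an $\cO$-linear map $\cR_h\to\overline Q$. The projection $\cO_1[1/F]\to\overline Q$ is the composite of this map with the coefficient of $1/y_1\cdots y_p$ in $\rho$. Indeed, both maps agree on the $y^cF^{-j}$, and for each $j$ both kill $(y)^lF^{-j}$ for $l$ large. So the image of $\ker\rho$ in $Q$ is a submodule which maps to zero in $\overline Q$. It vanishes by Kashiwara's lemma, and the claim follows.

\emph{Step 4: conclusion.} By Kashiwara's equivalence, we regard $\rho(M)$ and $\rho(M')$ as submodules of $\cR_h$. Let $E_i=\sum_{|c|\leq i}\cO[h^{-1-c}]$. For $a\in\cO$, the element $\rho(aF^{-j})$ generates $\cD aE_{j-p}$. Also, $(y)^N$ kills $\rho(F^{2-N})$.

For each maximal minor $\Delta$ of the Jacobian matrix of $h$ and each $l$, there is a vector field which sends $h_l$ to $\Delta$ and kills the other $h_j$. Applying these fields to $\cJ_h^{2i+2}E_i$, we get by induction $\cJ_h^{2i+1}E_i\subset\cD\cJ_h\delta_h$. Moreover, $\fa_0^{i+1}E_i$ is $I$-torsion. By (\ref{BKeq}), $(\fa_0\cJ_h)^{2N}E_i\subset\cL_Y$ for $i<N$. Since $\fa_0\cJ_h$ is the unit ideal at the generic points of $Y$, we obtain
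$$\rho(M')=\rho(\cD_1\fb F^{2-N})=\cL_Y .$$
Finally, $N-2=p(n+1)$. So $\rho((y_1\cdots y_p)^nF^{2-N})$ is a nonzero constant times the class of $(h_1\cdots h_p)^{-n-1}/y_1\cdots y_p$. Proposition \ref{gen} gives $\rho(M)=H^p_Y$. Thus $M=M'$ if and only if $\cL_Y=H^p_Y$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{one}]
Let $f_1,\ldots,f_r$ generate $I$. Shrink $X$ so that $Y$ is connected and the functional equation holds on $X$. Let $T$ be the blow-up of $X\times\CC^r$ along $t=0$, and $i$ the inclusion of its exceptional divisor. The strict transform of the graph $\Gamma=\{t=f\}$ is the blow-up $\pi:\widehat X\to X$ of $I$. Let $IC$ be the intersection complex of $\widehat X$.

\emph{Step 1: vanishing cycles.} Consider a chart $t_1=v$, $t_j=vu_j$ of $T$. Let $\delta$ be the class of $1/\prod(f_j-t_j)$ in $H^r_{[\Gamma]}(\cO_T)[1/v]$. It satisfies the same equations as $f^s$. The fields $t_j\partial_k$ lift to fields tangent to $v=0$, and $\sigma$ lifts to $-v\partial_v-r$. Hence the good filtration $U^k=V^k\cD_T\cdot\delta$ along $v=0$ satisfies $b_I(\sigma+k)U^k\subset U^{k+1}$.

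Take a graded piece of the Kashiwara--Malgrange filtration of $\cD_T\delta$ on which $\sigma-\mu$ is nilpotent, with $\mu\in{\bf Z}$. The filtration induced on it by $U$ is finite, and its $k$-th quotient is killed by $b_I(\sigma+k)$. By hypothesis, at most one of these quotients is nonzero, and $\sigma=\mu$ on that one. So $\sigma=\mu$ on the whole piece. By the comparison theorem of \cite{Ka}, \cite{Ma}, the monodromy of the unipotent nearby cycles $\psi_{v,1}IC$ is trivial.

As $IC$ has no subobject or quotient supported by $v=0$, the map $\mathrm{can}$ is surjective and $\mathrm{var}$ is injective. Therefore $\phi_{v,1}IC=0$. The Gysin morphism $i^*IC\to i^!IC[2]$ is defined globally. In each chart it factors through $\psi_{v,1}IC$, by two morphisms whose cones are shifts of $\phi_{v,1}IC$. So it is an isomorphism.

\emph{Step 2: direct image.} By the decomposition theorem \cite{S1}, after shrinking $X$, we have $R\pi_*IC=\CC_X[n]\oplus S$. Here $S$ is a finite sum of shifted simple perverse sheaves supported by $Y$. Let $\omega_Y$ be the topological dualizing complex of $Y$. By base change, Step 1 gives
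$$\CC_Y[n]\oplus S\ \cong\ \omega_Y[2-n]\oplus S[2].$$
The complexes $\CC_Y$, $\omega_Y$ and the simple summands of $S$ have endomorphism ring $\CC$, so the Krull--Schmidt theorem applies. Consider the free ${\bf Z}[\tau^{\pm1}]$-module on such objects up to shift, where $\tau$ denotes the shift. In it,
$$\tau^n[\CC_Y]-\tau^{2-n}[\omega_Y]=(\tau^2-1)[S].$$
The coefficients of $[S]$ are nonnegative. Hence there is an integer $p\geq1$ with
$$\omega_Y\cong\CC_Y[2n-2p],\qquad S\cong\bigoplus_{j=1}^{p-1}\CC_Y[n-2j].$$
The first isomorphism says that $Y$ is a rational homology manifold of codimension $p$.

\emph{Step 3: the fibre.} Let $\Phi=\pi^{-1}(x)$ and $e=\dim\Phi$. By Step 2, $H^j(\Phi,IC[-n])=0$ for $j>2p-2$. Let $\nu:X'\to\widehat X$ be a projective resolution. The morphism $\CC_{\widehat X}\to R\nu_*\CC_{X'}$ factors through $IC[-n]$. The $e$-th power of an ample class of $\Phi$ stays nonzero on $\nu^{-1}(\Phi)$, since some subvariety of $\nu^{-1}(\Phi)$ is generically finite over an $e$-dimensional component of $\Phi$. Hence $e\leq p-1$.

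The analytic spread $e+1$ of $I$ is thus at most $p$. So $I$ is integral over an ideal $I'$ generated by $p$ of its elements, and these form a regular sequence. If $I$ is radical, we conclude as Cowsik and Nori do \cite{CN}. The maximal ideal of a regular local ring has no proper reduction, so $I'$ and $I$ agree at their minimal primes. As $I'$ is unmixed, $I'=I$.
\end{demo}

\section{Some remarks}\label{remarks}

- We do not know the best exponent in Theorem \ref{main}, but it must grow linearly with $n$.

\begin{exem}{\em
Let $m\geq2$ and $n=4m$. Let $Y$ be defined by $Q_1=x_1^2+x_2^2+x_3^2$ and $Q_2=x_4^2+\cdots+x_n^2$. It is a product of two quadratic cones in odd numbers of variables, hence a rational homology manifold. The sequence $h=(Q_1+Q_2,Q_1+2Q_2)$ is adapted. Nevertheless, $b_{Y,g}(-2)=0$ for $g=(h_1^m,h_2^m)$.

To see this, set $s_1=s_2=\lambda/2$ in the functional equation, and integrate over ${\bf R}^n$ against a cut-off function equal to $1$ near the origin. The function $(g_1g_2)^{\lambda/2}$ is positive outside the origin and homogeneous of degree $2m\lambda$, so its integral has a pole at $\lambda=-2$. After integration by parts, every term on the right-hand side has an additional factor vanishing at the origin. That side is therefore holomorphic for $\mathrm{Re}\,\lambda>-2-1/2m$.}
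\end{exem}

- The converse of Theorem \ref{one} fails even if one is free to choose the ideal. The cone $\CC^3/\{\pm1\}\subset\CC^6$ over the Veronese surface is a rational homology manifold. Its link is not simply connected, so it is not the zero set of three functions \cite{Ha}. Hence, for \emph{every} ideal $I$ with this zero set, $b_I$ has at least two integral roots, counted with multiplicity. Theorems \ref{main} and \ref{aux} apply to this cone, while Theorem \ref{Tor} does not.

\stl

- For algebraic complete intersections with rational singularities, \cite{DOR} also proves the following refinement. If $k\geq0$ and $b_I(s)/(s+p)$ has no integral root $\geq-p-k$, then $F_kH^p_Y\subset\cL_Y$. Rational singularities are not needed here either.

Indeed, let $g$ be a regular sequence generating $I$. Let $\Psi$ be the graded piece of the Kashiwara--Malgrange filtration of $B$ on which $\sigma+p$ is nilpotent. By \cite[Theorem 1.2]{CD}, $H^p_Y$ is a quotient of $\Psi$. Its Hodge filtration is induced by $F_kB=\sum_{|a|\leq k}\cO\partial^ag^s$. Its weight filtration is induced by the monodromy filtration of $\sigma+p$, centered at the weight $n+p$ of $\cL_Y$. In particular, the kernel of $\sigma+p$ maps into $\cL_Y$. Now $\gr_G^j\Psi$ is killed by $b_I(\sigma+j)$. So it vanishes for $j\geq-k$, $j\neq0$, and $\sigma+p$ kills $\gr^0_G\Psi$. Thus $\sigma+p$ kills $G^{-k}\Psi$, which contains $F_k\Psi$.

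\begin{thebibliography}{99}

\bibitem{BK} D.~Barlet, M.~Kashiwara, Le r\'eseau $L^2$ d'un syst\`eme holonome r\'egulier, {\it Invent. Math.} 86 (1986).

\bibitem{BS} J.~Brian\c{c}on, H.~Skoda, Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\CC^n$, {\it C. R. Acad. Sci. Paris} 278 (1974).

\bibitem{BrK} J.-L.~Brylinski, M.~Kashiwara, Kazhdan--Lusztig conjecture and holonomic systems, {\it Invent. Math.} 64 (1981).

\bibitem{BMS} N.~Budur, M.~Musta\c{t}\u{a}, M.~Saito, Bernstein--Sato polynomials of arbitrary varieties, {\it Compos. Math.} 142 (2006).

\bibitem{CD} Q.~Chen, B.~Dirks, On $V$-filtration, Hodge filtration and Fourier transform, {\it Selecta Math.} 29 (2023).

\bibitem{CDO} Q.~Chen, B.~Dirks, S.~Olano, Filtrations on local cohomology and injectivity theorems, arXiv:2609.16196.

\bibitem{CN} R.~C.~Cowsik, M.~V.~Nori, On the fibres of blowing up, {\it J. Indian Math. Soc.} 40 (1976).

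\bibitem{Di} B.~Dirks, Some applications of microlocalization for local complete intersection subvarieties, arXiv:2310.15277.

\bibitem{DOR} B.~Dirks, S.~Olano, D.~Raychaudhury, A Hodge theoretic generalization of ${\bf Q}$-homology manifolds II: local complete intersections, arXiv:2607.25861.

\bibitem{DP} B.~Dirks, M.~Perlman, Microlocal Bernstein--Sato polynomials on singular ambient varieties, arXiv:2607.06376.

\bibitem{Ha} H.~Hamm, Lokale topologische Eigenschaften komplexer R\"aume, {\it Math. Ann.} 191 (1971).

\bibitem{Ka} M.~Kashiwara, Vanishing cycle sheaves and holonomic systems of differential equations, {\it Lecture Notes in Math.} 1016 (1983).

\bibitem{Ma} B.~Malgrange, Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente, {\it Ast\'erisque} 101--102 (1983).

\bibitem{Mu} M.~Musta\c{t}\u{a}, Bernstein--Sato polynomials for general ideals vs. principal ideals, {\it Proc. Amer. Math. Soc.} 150 (2022).

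\bibitem{MP} M.~Musta\c{t}\u{a}, M.~Popa, Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension, {\it Forum Math. Pi} 10 (2022).

\bibitem{NS} U.~Nagel, P.~Schenzel, Cohomological annihilators and Castelnuovo--Mumford regularity, {\it Contemp. Math.} 159 (1994).

\bibitem{OT} T.~Oaku, N.~Takayama, Algorithms for $D$-modules: restriction, tensor product, localization, and local cohomology groups, {\it J. Pure Appl. Algebra} 156 (2001).

\bibitem{S1} M.~Saito, Modules de Hodge polarisables, {\it Publ. RIMS} 24 (1988).

\bibitem{S2} M.~Saito, Mixed Hodge modules, {\it Publ. RIMS} 26 (1990).

\bibitem{S3} M.~Saito, On $b$-function, spectrum and rational singularity, {\it Math. Ann.} 295 (1993).

\bibitem{S4} M.~Saito, On microlocal $b$-function, {\it Bull. Soc. Math. France} 122 (1994).

\bibitem{Te} B.~Teissier, The hunting of invariants in the geometry of discriminants, in {\it Real and complex singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977.

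\bibitem{To} T.~Torrelli, Intersection homology ${\cal D}$-Module and Bernstein polynomials associated with a complete intersection, {\it Publ. RIMS} 45 (2009); arXiv:0709.1578.

\end{thebibliography}

\end{document}
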